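\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\todd}{Todd}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\cone}{cone}
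\DeclareMathOperator{\ideal}{ideal}
\DeclareMathOperator*{\mean}{Mean}

\title{Todd operators and box splines without a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a totally unimodular list $X$ and an interior lattice point $z$ of its zonotope, Lenz showed that the $z$-shifted Todd operator turns the box spline into a function that restricts to $\delta_z$ on the lattice, and that this operator reduces to an element of the internal $\Pcal$-space. We extend both statements to all spanning lists of real vectors and all interior points. No unimodularity, rationality, or Diophantine condition is needed. The single Todd operator is replaced by a mean over the vertices of an infinite hyperplane arrangement, with nearby vertices bracketed together. The same terms give an unconditional expansion in $L^2$ of the zonotope. It follows that the formulae of Khovanskii--Pukhlikov and Brion--Vergne have an exact counterpart for irrational lists.
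\end{abstract}
\maketitle

\section{Introduction}

Todd operators convert volumes into numbers of lattice points. This is the content of the formula of Khovanskii and Pukhlikov \cite{KP} for smooth polytopes and of its extension to rational polytopes by Brion and Vergne \cite{BV}. Both formulae follow from a deconvolution formula for the box spline, which goes back to Dahmen and Micchelli \cite{DM} and to De Concini, Procesi, and Vergne \cite{DPV}. For background we refer to the books \cite{BHR,DP}.

Lenz \cite{L2} refined the deconvolution formula for totally unimodular lists and connected it with the zonotopal algebra of Holtz and Ron \cite{HR}. Versions for lists that are not unimodular are due to Vergne \cite{V} and to Lenz \cite{L3}. All these results require the list to lie in a lattice. In this paper we remove that requirement. The finite sums of the lattice theory then become infinite and contain arbitrarily small divisors. We show that these divisors cancel within groups of bounded size, uniformly over all groups.

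\medskip
Our notation follows \cite{L2} where possible. Let $U=\R^d$ and $V=U^*$, with their standard norms and Lebesgue measures. Let $X$ be a finite list of non-zero vectors that spans $U$, and let $\BB(X)$ be the set of its sublists that are bases. We also view $X$ as a linear map $\R^X\to U$. The \emph{zonotope} $Z(X)$ is the image of $[0,1]^X$. The \emph{box spline} $B_X$ is the density of the push-forward of Lebesgue measure on $[0,1]^X$. If $0$ is not in the convex hull of $X$, the \emph{multivariate spline} $T_X$ is obtained in the same way from $\R_{\ge0}^X$. We write $\tau_xg=g(\cdot-x)$. The function $\delta_z:U\to\{0,1\}$ equals $1$ at $z$ and $0$ elsewhere.

All polynomials have complex coefficients. An element $p\in\sym(U)$ is both a function on $V_\CC=V\otimes\CC$ and a differential operator $p(D)$ on $U$. For $Y\subseteq X$ let $p_Y=\prod_{y\in Y}y$. A hyperplane $H$ is \emph{admissible} if it is spanned by a sublist of $X$. For such $H$, choose $\eta_H\in V$ with kernel $H$ and put $m(H)=|X\setminus H|$. The central space, the internal space, and the cocircuit ideal are
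\begin{align*}
\Pcal(X)&=\spa\{p_{X\setminus S}: S\subseteq X\text{ spans }U\},\\
\Pcal_-(X)&=\{p:\partial_{\eta_H}^{\,m(H)-1}p=0\text{ for all admissible }H\},\\
\Jcal(X)&=\ideal\{p_{X\setminus H}:H\text{ admissible}\}.
\end{align*}
One has $\sym(U)=\Pcal(X)\oplus\Jcal(X)$. The graded projection $\psi_X$ onto the first summand extends degree by degree to power series. Put
\[
\todd(X,z)=e^{-z}\prod_{x\in X}\frac{x}{1-e^{-x}},\qquad f_z=\psi_X(\todd(X,z)).
\]
The theorem that we generalise is the following.

\begin{Theorem}[Lenz {\cite[Main Theorem]{L2}}]\label{thm:lenz}
Let $X\subseteq\Z^d$ be totally unimodular and let $z\in\Z^d$ be an interior point of $Z(X)$. Then $f_z\in\Pcal_-(X)$, the function $\todd(X,z)(D)B_X$ has the continuous extension $f_z(D)B_X$, and this extension agrees with $\delta_z$ on $\Z^d$.
\end{Theorem}

We allow a parameter $\gamma\in\CC^X$; the case of main interest is $\gamma=0$. For $\phi\in V_\CC$ put
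\[
e_\phi(u)=e^{2\pi i\phi(u)},\qquad \omega_x(\phi)=e^{2\pi i(\gamma_x-\phi(x))},\qquad X_\phi=\{x\in X:\omega_x(\phi)=1\}.
\]
We call $\phi$ a \emph{vertex} if $X_\phi$ spans $U$. Thus the set $\Vcal$ of vertices is the vertex set of the arrangement of hyperplanes $\phi(x)\in\gamma_x+\Z$. To each vertex we attach a Todd operator and a spline:
\begin{align*}
\todd_\phi(X,z)&=e^{-z}\prod_{x\in X_\phi}\frac{x}{1-e^{-x}}\prod_{x\in X\setminus X_\phi}\frac1{1-\omega_x(\phi)e^{-x}},\\
B_X^\phi&=\prod_{x\in X\setminus X_\phi}\bigl(1-\omega_x(\phi)\tau_x\bigr)\,B_{X_\phi}.
\end{align*}
For lists in a lattice these are the ingredients of the formula in \cite{DPV}. The spline $B_X^\phi$ is supported in $Z(X)$. We also put
\[
f_{z,\phi}=\psi_{X_\phi}(\todd_\phi(X,z)),\qquad \tilde f_{z,\phi}=p_{X\setminus X_\phi}f_{z,\phi}\in\Pcal(X).
\]

Fix a \emph{generic} vector $w\in U$, that is, one that lies in no admissible hyperplane. For a spline $G$ and a power series $f$, we define $\lim_wf(D)G(u)$ to be $f(D)q(u)$, where $q$ is the polynomial piece of $G$ at $u+\eps w$ for small $\eps>0$. Let
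\begin{equation}\label{eq:kernel}
k_\phi(z,u)=e_\phi(u-z)\,\lim\nolimits_w\todd_\phi(X,z)(D)B_X^\phi(u).
\end{equation}
In this expression $\todd_\phi(X,z)$ may be replaced by the polynomial $f_{z,\phi}$ (see Section~\ref{sec:algebra}).

Distinct vertices can be arbitrarily close to each other. A \emph{bracketing} is a partition of $\Vcal$ into sets $K$, called \emph{clusters}, whose diameters are bounded and whose mutual distances are bounded away from zero. Bracketings always exist (Lemma~\ref{lem:brackets}). Given one, let $\Vcal_R$ be the union of the clusters that meet $\{|\phi|\le R\}$, and define
\[
\mean_{\phi\in\Vcal}a_\phi=\lim_{R\to\infty}\frac1{\vol\{\xi\in V:|\xi|\le R\}}\sum_{\phi\in\Vcal_R}a_\phi .
\]

\begin{Theorem}[Main Theorem]\label{thm:main}
Let $X$ be any finite list of non-zero real vectors that spans $U$, let $\gamma\in\CC^X$, and fix any bracketing.
\begin{enumerate}
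\item[(i)] For every interior point $z$ of $Z(X)$, every $u\in U$, and every generic $w$,
\begin{equation}\label{eq:main}
\mean_{\phi\in\Vcal}\ e_\phi(u-z)\,\lim\nolimits_w\todd_\phi(X,z)(D)B_X^\phi(u)=\delta_z(u).
\end{equation}
\item[(ii)] For every interior point $z$ of $Z(X)$, every admissible $H$, and every line $L=\phi_0+\CC\eta_H\subseteq V_\CC$, the sums
\begin{equation}\label{eq:internal}
\sum_{\phi\in\Vcal_R\cap L}e_{-\phi}(z)\,\partial_{\eta_H}^{\,m(H)-1}\tilde f_{z,\phi}
\end{equation}
remain bounded as $R\to\infty$. In particular, the equations that define $\Pcal_-(X)$ hold on average along each such line.
\item[(iii)] The operator $(P_\phi h)(z)=\int k_\phi(z,u)h(u)\di u$ is a projection of rank $|\BB(X_\phi)|$ on $L^2(Z(X))$, and $P_\phi P_{\phi'}=0$ for $\phi\ne\phi'$. Put $P_K=\sum_{\phi\in K}P_\phi$. There is $C>0$ such that for all $h\in L^2(Z(X))$
\[
h=\sum_KP_Kh\qquad\text{and}\qquad C^{-1}\|h\|^2\le\sum_K\|P_Kh\|^2\le C\|h\|^2 .
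\]
The first series converges unconditionally in $L^2(Z(X))$.
\end{enumerate}
\end{Theorem}

Theorem~\ref{thm:lenz} is a special case. If $X\subseteq\Z^d$ is totally unimodular and $\gamma=0$, then $\Vcal=\Z^d$ and $X_\phi=X$ for every vertex. For $z,u\in\Z^d$ all terms of \eqref{eq:main} are equal, so $\lim_w\todd(X,z)(D)B_X(u)=\delta_z(u)$. The line $\CC\eta_H$ contains infinitely many vertices, and each contributes $\partial_{\eta_H}^{m(H)-1}f_z$ to \eqref{eq:internal}. Hence this polynomial vanishes and $f_z\in\Pcal_-(X)$. Finally, elements of $\Pcal_-(X)$ map $B_X$ to continuous functions \cite[Proposition~1]{L1}. For general lists the functions $k_\phi(z,\cdot)$ have jumps, and continuity survives as the fact that the mean in \eqref{eq:main} does not depend on $w$.

If $0$ is not in the convex hull of $X$, define the vector partition function
\[
\Tcal_X(u)=\sum_{n\in\Z^X_{\ge0},\ Xn=u}e^{2\pi i\gamma\cdot n}\qquad(u\in U).
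\]
For $\gamma=0$ it counts the integer points of the polytope $\{y\ge0:Xy=u\}$. We obtain a Khovanskii--Pukhlikov formula for arbitrary real lists.

\begin{Corollary}\label{cor:count}
Suppose that $0$ is not in the convex hull of $X$, and put $t_\phi(z,u)=e_\phi(u-z)\lim_w\tilde f_{z,\phi}(D)T_X(u)$. For every interior point $z$ of $Z(X)$ and every $u\in U$,
\begin{equation}\label{eq:count}
\Tcal_X(u-z)=\mean_{\phi\in\Vcal}\,t_\phi(z,u).
\end{equation}
Moreover, for $g\in L^2(Z(X))$, extended by zero,
\begin{equation}\label{eq:countL2}
\sum_{n\in\Z_{\ge0}^X}e^{2\pi i\gamma\cdot n}g(u-Xn)=\sum_K\sum_{\phi\in K}\int g(z)\,t_\phi(z,u)\di z,
\end{equation}
where the sum over $K$ converges unconditionally in $L^2_{\mathrm{loc}}(U)$.
\end{Corollary}

If $\gamma=0$ and $g$ is the indicator function of a polytope $A\subseteq Z(X)$, the left side of \eqref{eq:countL2} counts the integer points of the possibly irrational polytope $\{y\ge0:u-Xy\in A\}$.

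The brackets can be omitted precisely in the classical situation.

\begin{Corollary}\label{cor:sharp}
Let $\gamma=0$. If $X$ generates a lattice, the singletons form a bracketing. Otherwise there is $h\in L^2(Z(X))$ for which $\sum_\phi P_\phi h$ diverges in every order.
\end{Corollary}

\begin{Remark}
Suppose that $X\subseteq\Z^d$ and $z,u\in\Z^d$. Then all terms are periodic in $\phi$, and the mean is a finite sum over $\Vcal/\Z^d$. Formula \eqref{eq:main} becomes the deconvolution formula of \cite{DPV}, in the shifted form proved by Vergne \cite{V}, who also admits small parameters. For $\gamma=0$, part (ii) and \eqref{eq:count} correspond to Lenz's results on the internal periodic $\Pcal$-space and the Brion--Vergne formula \cite{L3}. Our contribution is the case of lists that lie in no lattice.

Part (iii) has predecessors in harmonic analysis. For $d=1$ it belongs to the theory of sine-type functions (see \cite{Levin}). For $d=2$, Lyubarskii and Rashkovskii \cite{LR} used the vertices of such arrangements as frequencies. They obtained a Riesz basis for symmetric convex lattice polygons and a weaker substitute for other symmetric convex polygons. We therefore do not claim that the existence of a bracketed expansion is new for $d\le2$. Debernardi and Lev \cite{DL} constructed a Riesz basis of exponentials on every zonotope by perturbing frequencies inductively. Here the frequencies are not moved, they may have multiplicities, and the dual functions are given explicitly by Todd operators. These features are needed for (i).
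\end{Remark}

\subsection*{Organisation of the article}
Section~\ref{sec:idea} constructs bracketings, outlines the proof, and extends the Main Theorem to boundary points. Section~\ref{sec:examples} contains two examples. Section~\ref{sec:algebra} collects what we need about zonotopal spaces and exponential box splines. The proofs are in Section~\ref{sec:proofs}.

\section{Brackets, perturbation, and the extended Main Theorem}\label{sec:idea}

\subsection{Brackets and perturbation}
For $B\in\BB(X)$ let $\Gamma_B\subseteq V$ be the lattice dual to $\Z B$. For $\theta\in\CC^X$ define $\theta_B\in V_\CC$ by $\theta_B(b)=\theta_b$ for $b\in B$. Then
\[
\Vcal=\bigcup_{B\in\BB(X)}(\gamma_B+\Gamma_B).
\]
In particular, the imaginary parts of the vertices are bounded, and so is the number of vertices in a ball of radius one.

\begin{Lemma}\label{lem:brackets}
There are bracketings whose clusters have at most $|\BB(X)|$ elements and arbitrarily small diameter.
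\end{Lemma}
\begin{proof}
Put $b=|\BB(X)|$. Take $\eps>0$ such that the non-zero vectors of all $\Gamma_B$ have length at least $b\eps$. Join two vertices if their distance is less than $\eps$. A connected set of $b+1$ vertices would have diameter less than $b\eps$ and contain two points of one set $\gamma_B+\Gamma_B$, which is impossible. So the connected components have at most $b$ elements, diameter less than $b\eps$, and mutual distance at least $\eps$.
\end{proof}

The proof of the Main Theorem replaces $\gamma$ by $\gamma+t\nu$ with $t\in\CC$. For most $t$, every vertex then lies on exactly $d$ hyperplanes and the kernels are elementary. This use of generic parameters is familiar from \cite{Ron,DR,V}. It does not remove the small divisors by itself. The additional observation is that the sum over a cluster is holomorphic in a disc that does not depend on the cluster, and that one of finitely many circles in this disc stays away from all the zeros of its divisors. Cauchy's formula on these circles reduces (iii) to Parseval's identity on parallelepipeds. Part (i) follows from (iii) by rescaling, and (ii) is a residue computation.

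\subsection{Boundary points}
As in \cite{L2}, boundary points are allowed if $w$ points into the zonotope.

\begin{Theorem}\label{thm:boundary}
Let $w$ be generic and suppose that $z+\eps w\in Z(X)$ for all small $\eps>0$. Then \eqref{eq:main} holds for every $u\in U$. So does \eqref{eq:count}, if $0$ is not in the convex hull of $X$.
\end{Theorem}

This includes the unshifted case $z=0$, $w\in\cone(X)$.

\section{Examples}\label{sec:examples}

In both examples $d=1$, $\gamma=0$, and $\sym(U)=\CC[s]$.

\begin{Example}
Let $X=(1,2)$, so that $\Vcal=\frac12\Z$. We have $\tilde f_{z,0}=1+(\frac32-z)s$ and $\tilde f_{z,1/2}=\frac s2$. For $z=1,2$, part (ii) says that $\frac32-z+\frac12(-1)^z=0$. On the intervals $(0,1)$, $(1,2)$, $(2,3)$ respectively,
\[
k_0(1,u)=\tfrac u2+\tfrac14,\ \ \tfrac12,\ \ \tfrac54-\tfrac u2,\qquad
e^{-\pi i(u-1)}k_{1/2}(1,u)=\tfrac14,\ \ \tfrac12,\ \ \tfrac14 .
\]
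At each integer, both one-sided limits of $k_0(1,\cdot)+k_{1/2}(1,\cdot)$ agree with $\delta_1$. The term $k_0$ alone does not have this property.
\end{Example}

\begin{Example}
Let $X=(1,\alpha)$ with $\alpha>0$ irrational, so that $\Vcal=\Z\cup\alpha^{-1}\Z$. Take $z=0$, $w=1$, and $u\ge0$. For integers $n\ne0$,
\[
t_n(0,u)=\frac{e^{2\pi inu}}{1-e^{-2\pi in\alpha}},\qquad
t_{n/\alpha}(0,u)=\frac{e^{2\pi inu/\alpha}}{\alpha(1-e^{-2\pi in/\alpha})}.
\]
The single term at $\phi=0$ does not affect the mean. Let $R\to\infty$ through values whose distance from $\Vcal$ is bounded away from zero. By Theorem~\ref{thm:boundary},
\[
\frac1{2R}\Biggl(\sum_{1\le n\le R}\frac{\sin(\pi n(2u+\alpha))}{\sin(\pi n\alpha)}
+\frac1\alpha\sum_{1\le n\le\alpha R}\frac{\sin(\pi n(2u+1)/\alpha)}{\sin(\pi n/\alpha)}\Biggr)
\]
tends to $1$ if $u\in\Z_{\ge0}+\alpha\Z_{\ge0}$ and to $0$ otherwise. This holds even if $\alpha$ is a Liouville number.

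Some restriction on $R$ is necessary. By Dirichlet's theorem, $|\sin(\pi n\alpha)|\le\pi/n$ for infinitely many $n$. For almost every $u$ the corresponding numerators do not tend to zero, so the jumps of the expression at $R=n$ do not tend to zero. Series with these divisors, and the device of grouping their terms, occur in the work of Hardy and Littlewood on right-angled triangles \cite{HL}.
\end{Example}

\section{Zonotopal algebra and exponential box splines}\label{sec:algebra}

A \emph{wall} is a hyperplane $H+\sum_{x\in S}x$ with $H$ admissible and $S\subseteq X$. There are finitely many walls. A \emph{cell} is a connected component of the complement of their union. Each cell is contained in $Z(X)$ or disjoint from it.

Let $Y$ be a list of real vectors that spans $U$, and let $\Dcal(Y)\subseteq\sym(V)$ be the space of polynomials annihilated by $\Jcal(Y)$. It is graded and translation invariant. We use the following standard facts, none of which involves a lattice \cite{BHR,DP,DR,HR}.
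\begin{itemize}
\item $\sym(U)=\Pcal(Y)\oplus\Jcal(Y)$ and $\dim\Dcal(Y)=|\BB(Y)|$.
\item $B_Y$ is bounded, is positive in the interior of $Z(Y)$, and agrees with an element of $\Dcal(Y)$ on each cell of $Y$.
\item If $0$ is not in the convex hull of $X$ and $Y\subseteq X$, then $T_Y=p_{X\setminus Y}(D)T_X$ and $B_Y=\prod_{y\in Y}(1-\tau_y)T_Y$. The local pieces of $T_Y$ lie in $\Dcal(Y)$.
\end{itemize}
Thus $B_X^\phi$ agrees with an element of $\Dcal(X_\phi)$ on each cell of $X$. This justifies replacing $\todd_\phi(X,z)$ by $f_{z,\phi}$ in \eqref{eq:kernel}. Since $e^{-z}$ acts on polynomials by translation, it also shows that
\begin{equation}\label{eq:range}
k_\phi(\cdot,u)\in e_{-\phi}\Dcal(X_\phi).
\end{equation}

For $\theta\in\CC^X$, the \emph{exponential box spline} $B_{X,\theta}$ of Ron \cite{Ron} is the density of the push-forward of $e^{2\pi i\theta\cdot y}\di y$ on $[0,1]^X$. We call $\theta$ \emph{non-degenerate} if $\theta_B(x)\ne\theta_x$ for all $B\in\BB(X)$ and $x\in X\setminus B$. This excludes finitely many hyperplanes in $\CC^X$. Let $\chi_B$ be the indicator function of $Z(B)$ divided by $|\det B|$, and write $\hat g(\xi)=\int g\,e_{-\xi}$. The next formula is classical in the theory of exponential box splines. We include a proof to fix the normalisation.

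\begin{Lemma}\label{lem:exp}
If $\theta$ is non-degenerate, then almost everywhere
\[
B_{X,\theta}=\sum_{B\in\BB(X)}\ \prod_{x\in X\setminus B}\frac{1-e^{2\pi i\theta_x}\tau_x}{2\pi i(\theta_B(x)-\theta_x)}\,(e_{\theta_B}\chi_B).
\]
\end{Lemma}
\begin{proof}
Put $\ell_x(\xi)=2\pi i(\xi(x)-\theta_x)$ and $\ell_Y=\prod_{x\in Y}\ell_x$. The Fourier transform of $B_{X,\theta}$ is $\ell_X^{-1}\prod_x(1-e^{-\ell_x})$. So the claim is that
\[
\frac1{\ell_X}=\sum_B\frac{c_B}{\ell_B}\qquad\text{with}\quad c_B=\frac1{\ell_{X\setminus B}(\theta_B)}.
\]
Suppose that $Y\subseteq X$ contains a basis $B$ and a further element $y=\sum_{b\in B}\lambda_bb$. Then $\ell_y-\sum_b\lambda_b\ell_b$ is the non-zero constant $\ell_y(\theta_B)$. Division by $\ell_Y$ expresses $1/\ell_Y$ as a linear combination of fractions $1/\ell_{Y\setminus x}$ for which $Y\setminus x$ spans $U$. By induction, an expansion with some constants $c_B$ exists. Multiplying it by $\ell_X$ and evaluating at $\theta_B$ gives their values.
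\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The perturbed system}
Fix a non-degenerate $\nu\in\R^X$ and put $\gamma(t)=\gamma+t\nu$. A \emph{label} is a pair $j=(B,\lambda)$ with $B\in\BB(X)$ and $\lambda\in\Gamma_B$. Define
\begin{align*}
\phi_j(t)&=\gamma_B+\lambda+t\nu_B,\\
g_j(t)&=\prod_{x\in X\setminus B}\bigl(1-e^{2\pi i\gamma_x(t)}\tau_x\bigr)\,(e_{\phi_j(t)}\chi_B),\\
\Delta_j(t)&=\prod_{x\in X\setminus B}\bigl(1-e^{2\pi i(\gamma_x(t)-\phi_j(t)(x))}\bigr),\\
\kappa_j(t;z,u)&=\Delta_j(t)^{-1}\,e_{-\phi_j(t)}(z)\,g_j(t)(u).
\end{align*}
The points $\phi_j(t)$ are the vertices for the parameter $\gamma(t)$. The functions $g_j(t)$ are supported in $Z(X)$. We call $t$ \emph{regular} if $\Delta_j(t)\ne0$ for all $j$. As $\nu$ is non-degenerate, all but countably many $t$ are regular.

\begin{Lemma}\label{lem:regular}
Let $t$ be regular. The integral $\int g_j(t)\,e_{-\phi_{j'}(t)}$ equals $\Delta_j(t)$ if $j=j'$ and vanishes otherwise. If $h\in L^2(Z(X))$ satisfies $\int h\,g_j(t)=0$ for all $j$, then $h=0$.
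\end{Lemma}
\begin{proof}
Let $j=(B,\lambda)$ and $j'=(B',\lambda')$. The integral is the value at $\xi=\phi_{j'}(t)$ of
\[
\hat\chi_B(\xi-\phi_j(t))\prod_{x\in X\setminus B}\bigl(1-e^{2\pi i(\gamma_x(t)-\xi(x))}\bigr).
\]
If $B'\ne B$, the factor of any $x\in B'\setminus B$ vanishes. If $B'=B$, we use that $\hat\chi_B$ equals $1$ at the origin and $0$ on the rest of $\Gamma_B$.

Now let $n\in\Z^X$ and $\theta=\gamma(t)+n$. Each $\theta_B$ equals $\phi_j(t)$ for a label $j$ with basis $B$, and $\theta$ is non-degenerate because $t$ is regular. By Lemma~\ref{lem:exp}, $B_{X,\theta}$ is a linear combination of the $g_j(t)$. Hence
\[
\int_{[0,1]^X}h(Xy)\,e^{2\pi i\gamma(t)\cdot y}\,e^{2\pi in\cdot y}\di y=\int h\,B_{X,\theta}=0 .
\]
The function $h\circ X$ is integrable on the cube since $B_X$ is bounded. As $n$ was arbitrary, $h\circ X=0$ almost everywhere. So $\int|h|B_X=0$, and therefore $h=0$.
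\end{proof}

The Todd operators appear when several perturbed vertices merge. For $\phi\in\Vcal$ let $I_\phi=\{j:\phi_j(0)=\phi\}$. This set contains exactly one label for each basis in $\BB(X_\phi)$.

\begin{Lemma}\label{lem:merge}
Let $\phi\in\Vcal$ and $z\in U$, and let $u$ lie in a cell. The meromorphic function $t\mapsto\sum_{j\in I_\phi}\kappa_j(t;z,u)$ has a removable singularity at $0$, with value $k_\phi(z,u)$. The convergence as $t\to0$ is uniform for bounded $z$ and $u$.
\end{Lemma}
\begin{proof}
Write $Y=X_\phi$ and $\omega_{x,t}=\omega_x(\phi)e^{2\pi it\nu_x}$. Define
\[
G_t=\prod_{x\in X\setminus Y}(1-\omega_{x,t}\tau_x)\,B_{Y,t\nu},\qquad
F_t(\xi)=e^{-\xi(z)}\,\frac{\prod_{x\in Y}(\xi(x)-2\pi it\nu_x)}{\prod_{x\in X}(1-\omega_{x,t}e^{-\xi(x)})}.
\]
Then $G_0=B_X^\phi$, the function $F_t(\xi)$ is holomorphic near $(t,\xi)=(0,0)$, and $F_0=\todd_\phi(X,z)$. For $j=(B,\lambda)\in I_\phi$ put $d_j(t)=\prod_{x\in Y\setminus B}2\pi it(\nu_B(x)-\nu_x)$. For small $t\ne0$ we have
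\begin{equation}\label{eq:FG}
e_\phi G_t=\sum_{j\in I_\phi}\frac{g_j(t)}{d_j(t)},\qquad
F_t(2\pi it\nu_B)=e_{-t\nu_B}(z)\,\frac{d_j(t)}{\Delta_j(t)}.
\end{equation}
The first identity is Lemma~\ref{lem:exp} for the list $Y$, and the second is a substitution.

Fix a cell $\cfrak$. By \eqref{eq:FG}, on $\cfrak$ the function $G_t$ is a linear combination of the exponentials $e_{t\nu_B}$ with coefficients that are meromorphic in $t$. Its Laurent expansion at $t=0$ is therefore an element of $\sym(V)((t))$. By the definition of $B_{Y,t\nu}$, the integral of $G_t$ against any test function is entire in $t$. So the expansion has no negative powers of $t$, and its constant term is the polynomial piece of $B_X^\phi$ on $\cfrak$.

The Taylor series of $F_t(\xi)$ defines a $\CC((t))$-linear operator $F_t(D)$ on $\sym(V)((t))$. It preserves $\sym(V)[[t]]$ and satisfies $F_t(D)e_{t\nu_B}=F_t(2\pi it\nu_B)e_{t\nu_B}$. Thus \eqref{eq:FG} gives the identity of Laurent series
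\[
\sum_{j\in I_\phi}\kappa_j(t;z,u)=e_\phi(u-z)\,\bigl(F_t(D)G_t\bigr)(u)=k_\phi(z,u)+O(t)\qquad(u\in\cfrak).
\]
On a fixed small circle about $t=0$ the left side is bounded, uniformly for bounded $z$ and $u$. Cauchy's estimates give the uniform convergence.
\end{proof}

\subsection{Cancellation of small divisors}
For a cluster $K$ put $I_K=\bigcup_{\phi\in K}I_\phi$ and $\kappa_K=\sum_{j\in I_K}\kappa_j$. The cardinalities $|I_K|$ are bounded.

\begin{Lemma}\label{lem:circles}
There are $r,c>0$ and a finite set $\mathcal R\subseteq[r,2r]$ such that every cluster $K$ has the following properties.
\begin{enumerate}
\item[(a)] For $u$ in a cell, $\kappa_K(t;z,u)$ is holomorphic on $|t|\le2r$, and $\kappa_K(0;z,u)=\sum_{\phi\in K}k_\phi(z,u)$.
\item[(b)] There is $r_K\in\mathcal R$ such that $|\Delta_j(t)|\ge c$ for all $j\in I_K$ and $|t|=r_K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $r$ so small that $4r\max_B|\nu_B|$ is less than the infimum of the distances between clusters. If $|t_0|\le2r$ and $\phi_j(t_0)=\phi_{j'}(t_0)$, then $j$ and $j'$ belong to the same set $I_K$. So $I_K$ is a union of the full label sets of certain vertices for the parameter $\gamma(t_0)$. Lemma~\ref{lem:merge}, applied with $\gamma(t_0)$ in place of $\gamma$, shows that the singularity of $\kappa_K$ at $t_0$ is removable. For $t_0=0$ it also gives the value. This proves (a).

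Each factor of each $\Delta_j$ has the form $v(t)=1-\omega e^{2\pi iat}$ with $a=\nu_x-\nu_B(x)\ne0$. Since the lattices $\Gamma_B$ are real, $|\omega|$ takes only finitely many values, all non-zero. After shrinking $r$, there is therefore $c_1>0$ such that every factor satisfies $|v(t)-v(t')|\ge2c_1|t-t'|$ for $|t|,|t'|\le2r$. Let $t_v$ be a point of this closed disc where $|v|$ is minimal. Then
\[
|v(t)|\ge\tfrac12\bigl(|v(t)|+|v(t_v)|\bigr)\ge c_1|t-t_v|\qquad(|t|\le2r).
\]
Let $M\ge1$ bound the total number of factors that belong to one cluster, and put $\mathcal R=\{r+lr/M:0\le l\le M\}$. A point $t_v$ is at distance less than $r/(2M)$ from at most one of the $M+1$ circles about $0$ with these radii. Hence one of the circles is at distance at least $r/(2M)$ from all points $t_v$ that belong to $K$. On it, each factor has modulus at least $c_1r/(2M)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
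For regular $t$, Lemma~\ref{lem:regular} shows that the operators with kernels $\kappa_j(t)$ are mutually annihilating projections of rank one. Let $t\to0$ through regular values. By Lemma~\ref{lem:merge}, their sum over $I_\phi$ tends to $P_\phi$ in operator norm. So the $P_\phi$ are mutually annihilating projections. Projections at distance less than one have equal rank, so $P_\phi$ has rank $|\BB(X_\phi)|$. By \eqref{eq:range}, its range is $e_{-\phi}\Dcal(X_\phi)$.

Let $h\in L^2(Z(X))$ and put $a_j(t)=\int h\,g_j(t)$. For fixed $B$, the numbers $a_{(B,\lambda)}(t)$ are the Fourier coefficients on the parallelepiped $Z(B)$ of the function
\[
e_{\gamma_B+t\nu_B}\prod_{x\in X\setminus B}\bigl(1-e^{2\pi i\gamma_x(t)}\tau_{-x}\bigr)h .
\]
Also, $Z(X)$ is covered by finitely many translates of $Z(B)$, and the functions $e_\lambda$ with $\lambda\in\Gamma_B$ are orthogonal on each translate. Parseval's identity therefore gives
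\begin{equation}\label{eq:parseval}
\sum_j|a_j(t)|^2\le C\|h\|^2,\qquad
\Bigl\|\sum_jb_je_{-\phi_j(t)}\Bigr\|^2\le C\sum_j|b_j|^2
\end{equation}
for all $|t|\le2r$ and all finitely supported families $(b_j)$. Here and below, $C$ denotes constants independent of $t$, $h$, and the clusters.

Let $P_K(t)$ be the operator with kernel $\kappa_K(t)$, so that $P_K(0)=P_K$. For $|t_0|\le r/2$, Cauchy's formula gives
\[
P_K(t_0)h=\frac1{2\pi i}\oint_{|t|=r_K}\ \sum_{j\in I_K}\frac{a_j(t)}{\Delta_j(t)}\,e_{-\phi_j(t)}\,\frac{\mathrm dt}{t-t_0}.
\]
Let $\mathcal F$ be a finite set of clusters. Split it into at most $|\mathcal R|$ parts according to the value of $r_K$, and sum each part under the integral sign. Lemma~\ref{lem:circles}(b), the second estimate in \eqref{eq:parseval}, and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:tail}
\Bigl\|\sum_{K\in\mathcal F}P_K(t_0)h\Bigr\|^2\le C\sum_{K\in\mathcal F}\beta_K,
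\qquad\text{where }\ \beta_K=\int_{|t|=r_K}\sum_{j\in I_K}|a_j(t)|^2\,|\mathrm dt|.
\end{equation}
The first estimate in \eqref{eq:parseval}, integrated over the finitely many circles, gives $\sum_K\beta_K\le C\|h\|^2$. Hence the series $h_{t_0}=\sum_KP_K(t_0)h$ converges unconditionally, and uniformly for $|t_0|\le r/2$. In particular, $h_{t_0}$ depends continuously on $t_0$.

If $t_0$ is regular, the first part of Lemma~\ref{lem:regular} gives $\int(h-h_{t_0})g_j(t_0)=0$ for all $j$, and the second part gives $h_{t_0}=h$. Letting $t_0\to0$, we obtain $h=\sum_KP_Kh$.

By \eqref{eq:tail}, the operators $S=\sum_K\pm P_K$ are bounded uniformly over all choices of signs. As $S^2=1$, we have $C^{-1}\|h\|^2\le\|Sh\|^2\le C\|h\|^2$. Apply this to a finite partial sum of the expansion of $h$, average over the signs, and pass to the limit. This gives the norm inequalities.
\end{proof}

\subsection{The pointwise formula}

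\begin{proof}[Proof of \eqref{eq:main} under the hypothesis of Theorem~\ref{thm:boundary}]
This includes Theorem~\ref{thm:main}(i). Let $\cfrak$ and $\cfrak'$ be the cells that contain $u+\eps w$ and $z+\eps w$, respectively, for small $\eps>0$. Then $\cfrak'\subseteq Z(X)$. If $\cfrak$ is disjoint from $Z(X)$, then $u\ne z$ and all terms vanish. So assume that $\cfrak\subseteq Z(X)$.

\emph{Step 1. The cluster sums are bounded.}
On $\cfrak$ we have $g_j(t)=b_j(t)e_{\phi_j(t)}$ with scalars $b_j(t)$. These are bounded uniformly in $j$ and $|t|\le2r$, because the imaginary parts of the $\phi_j(t)$ are bounded. By Lemma~\ref{lem:circles}, for $u'\in\cfrak$ and $z'\in U$,
\begin{equation}\label{eq:cauchy}
\sum_{\phi\in K}k_\phi(z',u')=\frac1{2\pi i}\oint_{|t|=r_K}\ \sum_{j\in I_K}\frac{b_j(t)}{\Delta_j(t)}\,e_{\phi_j(t)}(u'-z')\,\frac{\mathrm dt}t .
\end{equation}
By the definition of $\lim_w$, this also holds for $u'=u$. So the numbers $A_K=\sum_{\phi\in K}k_\phi(z,u)$ are bounded independently of $K$.

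\emph{Step 2. Smooth means.}
Let $\xi_K\in V$ be the real part of a point of $K$. The number of points $\xi_K$ in a ball of radius one is bounded, and $|\phi_j(t)-\xi_K|\le C$ for $j\in I_K$ and $|t|\le2r$.

Let $\rho_1,\rho_2\in C_c^\infty(U)$ and $\Phi(\xi)=\hat\rho_1(\xi)\hat\rho_2(-\xi)$, so that $\int_V\Phi=\int_U\rho_1\rho_2$. We claim that
\begin{equation}\label{eq:smooth}
\lim_{\eps\to0}\ \eps^d\sum_KA_K\Phi(\eps\xi_K)=\delta_z(u)\int_V\Phi .
\end{equation}
Translating $\rho_1$ and $\rho_2$ by the same large multiple of $w$ does not change $\Phi$. So we may assume that their supports lie strictly on the same side as $w$ of every admissible hyperplane. For small $\eps>0$, the functions
\[
h_1=\rho_1\bigl((\cdot-z)/\eps\bigr)\qquad\text{and}\qquad h_2=\rho_2\bigl((\cdot-u)/\eps\bigr)
\]
are then supported in $\cfrak'$ and $\cfrak$, respectively, and $\int h_1h_2=\eps^d\delta_z(u)\int_V\Phi$. Part (iii) gives $\int h_1h_2=\sum_K\int h_1P_Kh_2$. Inserting \eqref{eq:cauchy} and dividing by $\eps^d$, we find
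\[
\delta_z(u)\int_V\Phi=\eps^d\sum_K\frac1{2\pi i}\oint_{|t|=r_K}\sum_{j\in I_K}\frac{b_j(t)}{\Delta_j(t)}\,e_{\phi_j(t)}(u-z)\,\Phi(\eps\phi_j(t))\,\frac{\mathrm dt}t .
\]
The function $\Phi$ is entire, and its derivatives decay rapidly on sets with bounded imaginary part. Hence
\[
|\Phi(\eps\phi_j(t))-\Phi(\eps\xi_K)|\le C\eps\,(1+\eps|\xi_K|)^{-d-1}.
\]
The sums $\eps^d\sum_K(1+\eps|\xi_K|)^{-d-1}$ are bounded for $\eps\le1$. So replacing $\Phi(\eps\phi_j(t))$ by $\Phi(\eps\xi_K)$ causes a total error $O(\eps)$. This proves \eqref{eq:smooth}.

\emph{Step 3. Means over balls.}
Let $\mu_\eps$ be the complex measure on $V$ that has, for each $K$, an atom of mass $\eps^dA_K$ at $\eps\xi_K$. By Step 1, its total variation on any ball of radius $a$ is at most $C(a+\eps)^d$. Thus every sequence $\eps\to0$ has a subsequence along which $\mu_\eps$ converges vaguely to a measure with a bounded density $\mu$. The same bound shows that the convergence also holds against Schwartz functions and against the indicator function of the unit ball. By \eqref{eq:smooth},
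\[
\int_V\bigl(\mu(\xi)-\delta_z(u)\bigr)\,\hat\rho_2(-\xi)\,\hat\rho_1(\xi)\di\xi=0 .
\]
Fix $\rho_2\ne0$. Then $\hat\rho_2$ is square integrable and non-zero almost everywhere, and the functions $\hat\rho_1$ are dense in $L^2(V)$. So $\mu$ is the constant $\delta_z(u)$, whichever subsequence was chosen. Consequently,
\[
R^{-d}\sum_{|\xi_K|\le R}A_K\longrightarrow\delta_z(u)\,\vol\{\xi\in V:|\xi|\le1\}.
\]
The clusters with $|\xi_K|\le R$ and the clusters in $\Vcal_R$ differ by $O(R^{d-1})$ clusters. As the $A_K$ are bounded, \eqref{eq:main} follows.
\end{proof}

\subsection{The internal equations and residues}
The argument in this subsection extends the univariate residue computation of Vergne that appears in the appendix of \cite{L2}. Fix an admissible hyperplane $H$ and write $\eta=\eta_H$ and $m=m(H)$. For a spanning sublist $W\subseteq X$ and a function $g$ that is holomorphic near $0\in V_\CC$, put
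\[
(\res_Wg)(\xi)=\frac1{2\pi i}\oint\frac{g(\xi+\sigma\eta)}{p_{W\setminus H}(\xi+\sigma\eta)}\di\sigma .
\]
The contour is a small circle about $0$, and $\xi$ is so small that the circle encloses all zeros of the denominator. The resulting germ is constant in the direction $\eta$. The map $\res_W$ shifts degrees by $1-|W\setminus H|$ and sends $\sym(U)$ to $\sym(H)$.

\begin{Lemma}\label{lem:res}
Let $Y=W\cap H$. If $Y$ does not span $H$, then $\partial_\eta^{m-1}(p_{X\setminus W}\psi_W(g))=0$. If $Y$ spans $H$, then
\[
\partial_\eta^{m-1}\bigl(p_{X\setminus W}\,\psi_W(g)\bigr)=(m-1)!\;p_{X\setminus H}(\eta)\;p_{(X\cap H)\setminus Y}\;\psi_Y(\res_Wg),
\]
where $\psi_Y$ is formed in $\sym(H)$.
\end{Lemma}
\begin{proof}
Only finitely many homogeneous components of $g$ matter. So it is enough to treat $g\in\Jcal(W)$ and $g=p_{W\setminus S}$ with $S\subseteq W$ spanning $U$.

For $g\in\Jcal(W)$ the left side is zero. Suppose that $Y$ spans $H$ and that $g$ is a multiple of a generator $p_{W\setminus H'}$. If $H'=H$, the integrand has no poles and $\res_Wg=0$. Otherwise $\res_Wg$ is a multiple of $p_{Y\setminus H'}$, which lies in $\Jcal(Y)$ because $Y\cap H'$ does not span $H$. In both cases the right side is zero.

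For $g=p_{W\setminus S}$ the left side is $\partial_\eta^{m-1}p_{X\setminus S}$, and the integrand is $p_{Y\setminus S}(\xi)/p_{S\setminus H}(\xi+\sigma\eta)$. If $|S\setminus H|\ge2$, both the derivative and the integral vanish. Otherwise $S\setminus H$ consists of one vector $y$, and $S\cap H\subseteq Y$ spans $H$. Then $\res_Wg=p_{Y\setminus S}/\eta(y)\in\Pcal(Y)$, and both sides equal $(m-1)!\,p_{X\setminus H}(\eta)\,p_{(X\cap H)\setminus S}/\eta(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The list $Y=X_\phi\cap H$ is the same for all $\phi\in L$. By Lemma~\ref{lem:res} we may assume that it spans $H$, and it suffices to bound each Taylor coefficient at $0$ of the germ
\[
E_R=\sum_{\phi\in\Vcal_R\cap L}e_{-\phi}(z)\,\res_{X_\phi}\todd_\phi(X,z)
\]
independently of $R$. Write the points of $L$ as $\phi=\phi_0+\sigma_\phi\eta/(2\pi i)$, and put
\begin{align*}
A(\xi)&=\frac{e_{-\phi_0}(z)\,e^{-\xi(z)}\,p_Y(\xi)}{\prod_{x\in X\cap H}\bigl(1-\omega_x(\phi_0)e^{-\xi(x)}\bigr)},\\
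Q_\xi(\sigma)&=\frac{e^{-\sigma\eta(z)}}{\prod_{x\in X\setminus H}\bigl(1-\omega_x(\phi_0)e^{-\xi(x)-\sigma\eta(x)}\bigr)}.
\end{align*}
The function $A$ is holomorphic near $0$. Since $Y$ spans $H$, the poles of $Q_0$ are exactly the points $\sigma_\phi$ with $\phi\in\Vcal\cap L$. They lie in a vertical strip. By substitution, the term of $E_R$ that belongs to $\phi$ is $\frac{A(\xi)}{2\pi i}\oint Q_\xi\di\sigma$, taken over a small circle about $\sigma_\phi$.

Because $z$ is an interior point of $Z(X)$,
\[
\sum_{x\in X}\min(\eta(x),0)<\eta(z)<\sum_{x\in X}\max(\eta(x),0).
\]
Hence for each $\eps>0$ there are $C,c>0$ and a neighbourhood $\Omega$ of $0\in V_\CC$ such that
\begin{equation}\label{eq:decay}
|Q_\xi(\sigma)|\le Ce^{-c|\operatorname{Re}\sigma|}
\end{equation}
whenever $\xi\in\Omega$ and $\sigma$ is at distance at least $\eps$ from the poles of $Q_0$.

Call a pole $\sigma_\phi$ \emph{selected} if $\phi\in\Vcal_R$. By the definition of a bracketing, there is $\eps>0$, independent of $R$, such that selected and unselected poles are at distance at least $3\eps$. With $T=2\pi R/|\eta|$, all poles with $|\operatorname{Im}\sigma|\le T-C$ are selected and none with $|\operatorname{Im}\sigma|\ge T+C$ is.

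Take the strip $|\operatorname{Im}\sigma|\le T$, add the $\eps$-discs about the selected poles, and remove the $\eps$-discs about the others. The boundary of this region consists of parts of two horizontal lines and of circular arcs of bounded total length. It is at distance at least $\eps$ from all poles. By \eqref{eq:decay} and the residue theorem, $E_R$ is the germ of $A(\xi)/(2\pi i)$ times the integral of $Q_\xi$ over this boundary. By \eqref{eq:decay} again, this integral is holomorphic on $\Omega$ and bounded there independently of $R$. Cauchy's estimates complete the proof.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:count} and of the rest of Theorem~\ref{thm:boundary}]
The facts listed in Section~\ref{sec:algebra} give $B_X^\phi=\prod_{x\in X}(1-\omega_x(\phi)\tau_x)T_{X_\phi}$ and $T_{X_\phi}=p_{X\setminus X_\phi}(D)T_X$. The operation $\lim_w$ commutes with translations. Therefore
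\[
k_\phi(z,\cdot)=\prod_{x\in X}\bigl(1-e^{2\pi i\gamma_x}\tau_x\bigr)\,t_\phi(z,\cdot).
\]
The function $t_\phi(z,\cdot)$ is supported in the pointed cone spanned by $X$. So the difference operators can be inverted by geometric series:
\begin{equation}\label{eq:invert}
t_\phi(z,u)=\sum_{n\in\Z^X_{\ge0}}e^{2\pi i\gamma\cdot n}\,k_\phi(z,u-Xn).
\end{equation}
For $u$ in a bounded set, only finitely many $n$ contribute, and this finite set can be chosen independently of $\phi$ and $z$. Taking means and using \eqref{eq:main} gives \eqref{eq:count}, also in the situation of Theorem~\ref{thm:boundary}.

By Theorem~\ref{thm:main}(iii), the map $h\mapsto(P_Kh)_K$ is an isomorphism from $L^2(Z(X))$ onto the Hilbert direct sum of the ranges of the $P_K$. It conjugates the $P_K$ to the coordinate projections. Hence the adjoints of the $P_K$, and so their transposes, also sum strongly and unconditionally to the identity. This means that $g=\sum_K\sum_{\phi\in K}\int g(z)k_\phi(z,\cdot)\di z$ in $L^2(U)$. Now \eqref{eq:invert} gives \eqref{eq:countL2}.
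\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Every element of $X$ belongs to a basis. So $X$ generates a lattice if and only if the lattices $\Z B$ are pairwise commensurable, and this holds if and only if the $\Gamma_B$ are. In that case $\Vcal$ lies in a lattice, and the singletons form a bracketing.

Otherwise some group $\Gamma_B+\Gamma_{B'}$ is not discrete. So there are distinct real vertices $\phi,\phi'$ that are arbitrarily close to each other. We have seen that $e_{-\phi}$ lies in the range of $P_\phi$, and likewise for $\phi'$. Thus $P_\phi(e_{-\phi}-e_{-\phi'})=e_{-\phi}$, which gives $\|P_\phi\|\ge c/|\phi-\phi'|$ with $c>0$ depending only on $X$. By the uniform boundedness principle, $\sup_\phi\|P_\phi h\|=\infty$ for some $h$. For this $h$ the series diverges in every order.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} C.~de Boor, K.~H\"ollig, and S.~Riemenschneider, \emph{Box splines}, Springer, New York, 1993.

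\bibitem{BV} M.~Brion and M.~Vergne, \emph{Residue formulae, vector partition functions and lattice points in rational polytopes}, J. Amer. Math. Soc. \textbf{10} (1997), 797--833.

\bibitem{DM} W.~Dahmen and C.~A. Micchelli, \emph{On the solution of certain systems of partial difference equations and linear dependence of translates of box splines}, Trans. Amer. Math. Soc. \textbf{292} (1985), 305--320.

\bibitem{DL} A.~Debernardi and N.~Lev, \emph{Riesz bases of exponentials for convex polytopes with symmetric faces}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1907.04561.

\bibitem{DP} C.~De Concini and C.~Procesi, \emph{Topics in hyperplane arrangements, polytopes and box-splines}, Springer, New York, 2011.

\bibitem{DPV} C.~De Concini, C.~Procesi, and M.~Vergne, \emph{Box splines and the equivariant index theorem}, J. Inst. Math. Jussieu \textbf{12} (2013); arXiv:1012.1049.

\bibitem{DR} N.~Dyn and A.~Ron, \emph{Local approximation by certain spaces of exponential polynomials, approximation order of exponential box splines, and related interpolation problems}, Trans. Amer. Math. Soc. \textbf{319} (1990), 381--403.

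\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of Diophantine approximation: the lattice-points of a right-angled triangle (second memoir)}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922).

\bibitem{HR} O.~Holtz and A.~Ron, \emph{Zonotopal algebra}, Adv. Math. \textbf{227} (2011), 847--894.

\bibitem{KP} A.~G. Khovanskii and A.~V. Pukhlikov, \emph{The Riemann--Roch theorem for integrals and sums of quasipolynomials on virtual polytopes}, Algebra i Analiz \textbf{4} (1992), no.~4, 188--216.

\bibitem{L1} M.~Lenz, \emph{Interpolation, box splines, and lattice points in zonotopes}, Int. Math. Res. Not. (2014); arXiv:1211.1187.

\bibitem{L2} M.~Lenz, \emph{Lattice points in polytopes, box splines, and Todd operators}, Int. Math. Res. Not. (2015); arXiv:1305.2784.

\bibitem{L3} M.~Lenz, \emph{Splines, lattice points, and arithmetic matroids}, J. Algebraic Combin. \textbf{43} (2016); arXiv:1408.4041.

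\bibitem{Levin} B.~Ya. Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{LR} Yu.~I. Lyubarskii and A.~Rashkovskii, \emph{Complete interpolating sequences for Fourier transforms supported by convex symmetric polygons}, Ark. Mat. \textbf{38} (2000), 139--170.

\bibitem{Ron} A.~Ron, \emph{Exponential box splines}, Constr. Approx. \textbf{4} (1988), 357--378.

\bibitem{V} M.~Vergne, \emph{Poisson summation formula and box splines}, arXiv:1302.6599.

\end{thebibliography}

\end{document}
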